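\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Hil}{\mathcal H}
\newcommand{\LH}{\mathcal L}
\newcommand{\CV}{\mathcal C(V)}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dueps}{\hat\varepsilon}
\newcommand{\duA}{\hat A}
\newcommand{\duE}{\hat E}
\newcommand{\eq}[1]{\stackrel{(\ref{#1})}{=}}
\newcommand{\Proof}{\noindent\emph{Proof}\,:\ }
\newcommand{\Qed}{\hfill\emph{Q.e.d.}\par\medskip}

\begin{document}

\title{\bf Regular Multiplicative Isometries\\ and Selfadjoint Legs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\"ohm and Szlach\'anyi that
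both legs of a finite dimensional multiplicative partial isometry $V$
are selfadjoint precisely when $V$ is unital and regular. Only linear
algebra is used. The weak Hopf structure of the legs, on which the
original proof rests, is derived afterwards. An example shows that a
unital $V$ need not be regular.
\end{abstract}

\section{Introduction}

Baaj and Skandalis \cite{BaSk} showed that the two legs of a finite
dimensional multiplicative unitary form a dual pair of $C^*$-Hopf
algebras. The legs are selfadjoint because the unitary is regular, and
in finite dimensions regularity is automatic. For the weak $C^*$-Hopf
algebras of \cite{BNSz} the unitary has to be replaced by a
multiplicative partial isometry (MPI). These operators were
axiomatized by B\"ohm and Szlach\'anyi, whose main result
\cite[Theorem 4.5]{BSz} says that the legs $A$ and $\duA$ of a finite
dimensional MPI $V$ are both selfadjoint if and only if $V$ is unital
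and regular. Regularity means that a certain space $\CV$ of operators
fills out a commutant.

Most of the work in \cite{BSz} goes into the necessity of regularity.
Coproducts are put on the legs and the weak bialgebra axioms are
verified. The two units are identified by means of a counital
projection. Antipodes are constructed and the weak Hopf axioms are
verified. Regularity then results from a computation with identities
of the general theory of weak Hopf algebras.

The aim of this note is a proof, in the same generality, that needs no
coproduct and no result on weak bialgebras or weak Hopf algebras. It
rests on two observations. The first is that everything we need to
know about the units follows from one slice of one axiom. The second
is that, for selfadjoint legs, $\CV$ is the range of $V^*$ in a right
module over $\duA\ot A$, and so it is also the range of the idempotent
$VV^*$. On the commutant in question this idempotent is multiplication
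by a single operator $u$. We never have to compute $u$: an idempotent
fixes its range, and this forces $u$ to act as a unit.

The other ingredients are known. The identities of Section 2 and the
symmetry $V\mapsto\Sigma V^*\Sigma$ are in \cite{BSz}. The map
$\kappa$ defining our module is the inverse of their antipode, and the
preimage we find for an element of the commutant is the one in their
final computation; what changes is the reason why it is a preimage.
Sufficiency of regularity (Lemma \ref{suff}) is the argument of
\cite[Proposition 3.5]{BaSk}, as adapted in \cite[Lemma 4.3]{BSz}. All
of these are proved in full below.

Vallin obtained the corresponding equivalence for a narrower class of
partial isometries, which come with a base algebra acting
non-degenerately and obeying a trace condition
\cite[Lemme 2.6.2]{V1}. (We rely on the restatement in
\cite[2.1.4]{V2} and have not compared his proof with ours.) Kahng
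\cite{K} treats MPI's in arbitrary dimension, and deduces
selfadjointness of the legs from a version of the manageability
condition of Woronowicz \cite{W}. The link between the antipode and
the partial transpose of $V$, which underlies that condition, is also
behind our module.

Section 2 recalls the axioms, Section 3 deals with the units, and
Section 4 proves the theorem. The last two Sections are not needed for
the proof. In Section 5 we recover the weak Hopf structure. In Section
6 we show that automatic regularity does not extend from unitaries to
unital MPI's, a point left open in \cite[Section 4]{BSz}.

\section{Multiplicative partial isometries and their legs}

Throughout, $\Hil$ is a finite dimensional Hilbert space, $\LH$ is the
algebra of all operators on it, and $\Sigma$ is the flip of
$\Hil\ot\Hil$. The \emph{left} and \emph{right legs} of
$T\in\LH\ot\LH$ are the subspaces
\[
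\ell(T):=\{(\id\ot\omega)(T)\},\qquad r(T):=\{(\omega\ot\id)(T)\},
\]
where $\omega$ runs over the linear functionals on $\LH$. For any
basis $\{x_i\}$ of $\ell(T)$ we have $T=\sum_i x_i\ot y_i$ with
$\{y_i\}$ a basis of $r(T)$. The legs of $T^*$ are $\ell(T)^*$ and
$r(T)^*$.

Let $V\in\LH\ot\LH$ be a partial isometry, and put $E:=VV^*$ and
$\duE:=V^*V$. Following \cite{BSz}, $V$ is an MPI if
\begin{align}
V_{23}V_{12}&=V_{12}V_{13}V_{23},\label{m1}\\
V_{13}E_{23}&=\duE_{12}V_{13},\label{m2}\\
E_{12}V_{23}&=V_{23}E_{12},\label{m3}\\
V_{12}\duE_{23}&=\duE_{23}V_{12}.\label{m4}
\end{align}
Using $EV=V=V\duE$ we obtain, one after the other,
\begin{align}
V_{12}^*V_{23}V_{12}&\eq{m1}\duE_{12}V_{13}V_{23}
   \eq{m2}V_{13}V_{23},\label{a}\\
V_{23}V_{12}V_{23}^*&\eq{m1}V_{12}V_{13}E_{23}
   \eq{m2}V_{12}V_{13},\label{b}\\
V_{23}^*V_{12}V_{13}&\eq{b}\duE_{23}V_{12}V_{23}^*
   \eq{m4}V_{12}V_{23}^*,\label{c}\\
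V_{12}E_{13}&\eq{b}V_{23}V_{12}(V_{13}V_{23})^*
   \eq{a}V_{23}E_{12}V_{23}^*V_{12}\eq{m3}E_{23}V_{12}.\label{d}
\end{align}
The theorem concerns the four subspaces
\[
A:=r(V),\qquad \duA:=\ell(V),\qquad A^R:=\ell(E),\qquad
\CV:=\ell(\Sigma V).
\]
Applying functionals to the first two factors of (\ref{a}), and to the
last two factors of (\ref{b}), we see that $A$ and $\duA$ are
algebras. The space $A^R$ is selfadjoint because $E$ is.

We shall use the following symmetry. Put $V^o:=\Sigma V^*\Sigma$. The
map $T\mapsto\Sigma_{13}T^*\Sigma_{13}$ reverses products and sends
$V_{12},V_{13},V_{23}$ to $V^o_{23},V^o_{13},V^o_{12}$. It therefore
preserves the form of (\ref{m1}) and (\ref{m2}) and exchanges
(\ref{m3}) with (\ref{m4}), so $V^o$ is an MPI. Passing from $V$ to
$V^o$ replaces
\begin{equation}\label{sym}
A,\ \duA,\ \ell(E),\ r(\duE),\ \CV\qquad\text{by}\qquad
\duA^*,\ A^*,\ r(\duE),\ \ell(E),\ \CV^*.
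\end{equation}

\section{Unital MPI's and the Common Unit}

\begin{defi}
An MPI $V$ is \emph{unital} if $A$ has a two-sided unit $e$ and $\duA$
has a two-sided unit $\hat e$. We then choose functionals $\eps$ and
$\dueps$ on $\LH$ with $e=(\dueps\ot\id)(V)$ and
$\hat e=(\id\ot\eps)(V)$.
\end{defi}

The units are not assumed to be selfadjoint, and they may differ from
the identity operator $\one$. If $V$ is unital then so is $V^o$, with
$\hat e^*,e^*$ in place of $e,\hat e$.

\begin{lem}\label{unit}
If $V$ is a unital MPI then $e=e^*=\hat e$ and $A^R=r(\duE)$.
\end{lem}

\Proof Apply $\dueps$ to the first factor of (\ref{m2}):
\begin{equation}\label{Elegs}
E=(\one\ot e)E=(\dueps\ot\id\ot\id)(\duE_{12}V_{13})
\ \in\ r(\duE)\ot A.
\end{equation}
Thus $\ell(E)\subset r(\duE)$, and the symmetry (\ref{sym}) gives
equality.

Since $\duE(\one\ot e)=\duE$, the element $e$ is a right unit for
$r(\duE)$ as well as for $A$. So (\ref{Elegs}) implies
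$E(\one\ot e)=E=E(e\ot\one)$. Taking adjoints and multiplying by $V$
on the right,
\[
(\one\ot e^*)V=V=(e^*\ot\one)V,\qquad\text{whence}\qquad
e^*e=e,\quad e^*\hat e=\hat e .
\]
Therefore $e=e^*$ and $e\hat e=\hat e$. By symmetry $\hat e=\hat e^*$
and $\hat ee=e$. Finally $e=(\hat ee)^*=e\hat e=\hat e$. \Qed

In particular the two descriptions of $A^R$ used in \cite{BSz}, as
$\ell(E)$ and as $r(\duE)$, agree.

\section{Regular MPI's and Selfadjointness}

Write $V=\sum_i\beta_i\ot b_i$ with bases $\{\beta_i\}$ of $\duA$ and
$\{b_i\}$ of $A$. Then
$\Sigma V=\sum_i(b_i\ot\one)\Sigma(\beta_i\ot\one)$. Since
$\ell(\Sigma)=\LH$, this gives
\begin{equation}\label{CV}
\CV=\Big\{\sum_i b_iX\beta_i\ \Big|\ X\in\LH\Big\}.
\end{equation}
Applying functionals to the third factor of (\ref{d}) we find
$V(n\ot\one)=(\one\ot n)V$ for all $n\in A^R$. In other words
$n\ot\one$ commutes with $\Sigma V$, so $n$ commutes with $\CV$.
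Together with (\ref{CV}) and $e=\hat e$ this shows that every unital
MPI satisfies
\begin{equation}\label{incl}
\CV\ \subset\ (A^R)'\cap e\LH e .
\end{equation}

\begin{defi}
A unital MPI is \emph{regular} if equality holds in (\ref{incl}).
\end{defi}

\begin{lem}\label{suff}
If $V$ is a unital MPI and $\CV^*=\CV$, then $A^*=A$ and
$\duA^*=\duA$.
\end{lem}

\Proof Multiplying (\ref{c}) by $\Sigma_{12}$ we get
\[
V_{13}^*(\Sigma V)_{12}V_{13}=\Sigma_{12}V_{12}V_{23}^* .
\]
Functionals applied to the middle factor of the left hand side produce
exactly the operators $V^*(c\ot\one)V$, $c\in\CV$. By the right hand
side these lie in $\LH\ot A^*$. They form a selfadjoint set, so they
also lie in $\LH\ot A$. Hence $V_{12}V_{23}^*\in\LH\ot\LH\ot A$.
Applying $\dueps$ to the first factor gives
$(e\ot\one)V^*\in\LH\ot A$, and $(e\ot\one)V^*=V^*$ by Lemma
\ref{unit}. Thus $A^*\subset A$, that is, $A^*=A$. By the symmetry
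(\ref{sym}) also $\duA^*=\duA$. \Qed

\begin{thm}[B\"ohm and Szlach\'anyi]\label{main}
For an MPI $V$ on a finite dimensional Hilbert space the following are
equivalent:
\begin{itemize}
\item[(i)] $A$ and $\duA$ are $^*$-subalgebras of $\LH$;
\item[(ii)] $V$ is unital and regular.
\end{itemize}
\end{thm}

\Proof Assume (ii). As $A^R$ and $e$ are selfadjoint, so is
$\CV=(A^R)'\cap e\LH e$, and Lemma \ref{suff} gives (i).

Assume (i). Finite dimensional $C^*$-algebras have units, so $V$ is
unital. Choose the basis $\{\beta_i\}$ to consist of selfadjoint
elements, so that $V^*=\sum_i\beta_i\ot b_i^*$. Since $\{b_i^*\}$ is a
basis of $A$, we can define a linear map $\kappa\colon A\to A$ by
$\kappa(b_i^*):=b_i$. Then $(\id\ot\kappa)(V^*)=V$ and
\[
(\id\ot\id\ot\kappa)(V_{23}^*V_{13}^*)
\eq{a}(\id\ot\id\ot\kappa)(V_{12}^*V_{23}^*V_{12})
=V_{12}^*V_{23}V_{12}\eq{a}V_{13}V_{23}.
\]
The coefficient of $\beta_i\ot\beta_j$ reads
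$\kappa(b_j^*b_i^*)=b_ib_j$, so $\kappa$ reverses products. Therefore
\begin{equation}
X\triangleleft(\varphi\ot a):=\kappa(a)X\varphi
\end{equation}
is a right action on $\LH$ of the algebra $\duA\ot A$, which contains
$V$, $V^*$ and $E$. Equation (\ref{CV}) says that
$\CV=\LH\triangleleft V^*$. From $E=VV^*$ and $V^*E=V^*$ we conclude
that
\begin{equation}\label{idem}
X\triangleleft E\in\CV\quad(X\in\LH),\qquad\qquad
c\triangleleft E=c\quad(c\in\CV).
\end{equation}

Write $E=\sum_k n_k\ot a_k$ with $n_k\in A^R=\ell(E)\subset\duA$ and
$a_k\in A$, and put $u:=\sum_k\kappa(a_k)n_k$. Then
\begin{equation}\label{u}
X\triangleleft E=uX\qquad\text{for all }X\in(A^R)'.
\end{equation}
By (\ref{incl}) this applies to every $c\in\CV$, so $uc=c$ by
(\ref{idem}). As $\CV=\ell(\Sigma V)$, this means
$(u\ot\one)\Sigma V=\Sigma V$. Hence $(\one\ot u)V=V$, and in
particular $ue=e$. Now every $X\in(A^R)'\cap e\LH e$ satisfies
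\[
X=eX=ueX=uX\eq{u}X\triangleleft E\ \in\ \CV,
\]
so $V$ is regular. \Qed

\section{The relation to weak Hopf algebras}

For completeness we derive the Hopf algebraic meaning of Theorem
\ref{main}. The statement and the outline of the argument are those of
\cite[Sections 2--4]{BSz}. The proof is shorter because Lemma
\ref{unit} is available from the start.

We recall the definitions of \cite{BNSz}. A finite dimensional
\emph{weak bialgebra} is an algebra with unit $e$ and a coalgebra with
counit $\eps$, such that $\Delta$ is multiplicative and
\begin{equation}\label{wba}
(\id\ot\Delta)\Delta(e)=(\Delta(e)\ot e)(e\ot\Delta(e))
=(e\ot\Delta(e))(\Delta(e)\ot e)
\end{equation}
holds in it and in its dual. (In the dual this is the weak
multiplicativity of $\eps$.) An \emph{antipode} is a linear map $S$
satisfying, for the convolution product,
\begin{equation}\label{S}
\id*S=\sqcap^L,\qquad S*\id=\sqcap^R,\qquad S*\id*S=S,
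\end{equation}
where $\sqcap^L(x)=(\eps\ot\id)(\Delta(e)(x\ot e))$ and
$\sqcap^R(x)=(\id\ot\eps)((e\ot x)\Delta(e))$. These axioms are
selfdual, so the transpose of $S$ is an antipode of the dual. A
\emph{weak $C^*$-Hopf algebra} is a weak bialgebra with antipode which
is a $C^*$-algebra and whose coproduct preserves adjoints.

\begin{prop}
Let $V$ be a unital MPI. The maps $\Delta(x):=V(x\ot\one)V^*$ and
$\hat\Delta(\varphi):=V^*(\one\ot\varphi)V$ make $A$ and $\duA$ weak
bialgebras, dual under the pairing
$\langle b_i,\beta_j\rangle=\delta_{ij}$. They have antipodes if and
only if $V$ is regular, and then they are weak $C^*$-Hopf algebras.
\end{prop}

\Proof Equation (\ref{b}) reads $(\id\ot\Delta)(V)=V_{12}V_{13}$. So
$\Delta$ maps $A$ into $A\ot A$ and is the transpose of the product of
$\duA$. It is thus coassociative, with counit $\eps|_A$. It is
multiplicative because $\duE$ commutes with $A\ot\one$ by (\ref{m4}).
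Lemma \ref{unit} gives $\Delta(e)=E$, so (\ref{wba}) becomes
\[
V_{23}E_{12}V_{23}^*=E_{12}E_{23}=E_{23}E_{12},
\]
which follows from (\ref{m3}). The same reasoning applies to
$\hat\Delta$, with (\ref{a}) in place of (\ref{b}) and with (\ref{m3})
and (\ref{m4}) exchanged.

The map $f\mapsto(\id\ot f)(V)$ is an isomorphism of the convolution
algebra $\mathrm{End}\,A$ onto $\duA\ot A$. It sends $\id$ to $V$, and
it sends $\sqcap^L$ and $\sqcap^R$ to
\begin{align*}
(\id\ot\eps\ot\id)(E_{23}V_{12})&\eq{d}(\hat e\ot\one)E=E,\\
(\id\ot\id\ot\eps)(V_{13}E_{23})&\eq{m2}\duE(\hat e\ot\one)=\duE,
\end{align*}
respectively. So (\ref{S}) asks for a $T\in\duA\ot A$ with $VT=E$,
$TV=\duE$ and $TVT=T$. In $\LH\ot\LH$ these equations are solved by
$V^*$, and by nothing else, since they imply $T=V^*VT=V^*E=V^*$. An
antipode therefore exists if and only if $V^*\in\duA\ot A$, that is,
if and only if both legs are selfadjoint. By Theorem \ref{main} this
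is regularity. Both coproducts visibly preserve adjoints. \Qed

\section{A unital MPI that is not regular}

Let $M$ be a finite monoid and let $\Hil$ have the orthonormal basis
$|a,b\rangle$, $a,b\in M$. The associative law of $M$ is expressed by
the partial isometry
\[
V:=\sum_{a,b,c}|a,b\rangle\langle a,bc|\ \ot\ |ab,c\rangle\langle b,c| .
\]
Among the vectors $|x,y\rangle|z,w\rangle$, the projection $E$ selects
those with $xy=z$ and $\duE$ selects those with $y=zw$. Since $V$
changes neither $x$ nor $w$, (\ref{m3}) and (\ref{m4}) hold. Both
sides of (\ref{m1}) act by the first rule below, both sides of
(\ref{m2}) by the second, and they annihilate all other basis vectors:
\begin{align*}
|a,bcd\rangle|b,cd\rangle|c,d\rangle&\ \mapsto\
   |a,b\rangle|ab,c\rangle|abc,d\rangle,\\
|a,bcd\rangle|b,c\rangle|bc,d\rangle&\ \mapsto\
   |a,bc\rangle|b,c\rangle|abc,d\rangle .
\end{align*}
So $V$ is an MPI. It is unital with $e=\hat e=\one$, as one sees from
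the functionals
$\dueps(X)=\sum_{x,y}\langle 1,x|X|1,y\rangle$ and
$\eps(X)=\sum_{x,y}\langle x,1|X|y,1\rangle$.

The space $A^R$ is spanned by the projections
$\sum_{xy=m}|x,y\rangle\langle x,y|$, $m\in M$, and $\CV$ is spanned
by the matrix units $|ab,c\rangle\langle a,bc|$. For each $x\in M$ the
operator $|1,x\rangle\langle x,1|$ commutes with $A^R$, but it belongs
to $\CV$ only if $xb=1$ for some $b$. Hence $V$ can be regular only if
$M$ is a group. The multiplicative monoid $\{0,1\}$ gives a unital MPI
with $\dim\Hil=4$ that is not regular, so regularity cannot be dropped
from Theorem \ref{main}\,(ii).

\end{document}
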